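\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tp}{\mathsf{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf The inverse problem for the non-self-adjoint matrix Sturm-Liouville operator\\[0.1cm]
without restrictions on the spectrum}
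\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We characterize the spectral data of all matrix Sturm-Liouville operators on a finite
interval with a complex square-integrable potential and Robin boundary conditions. The Weyl matrix may
have infinitely many multiple poles, the weight matrices may be unbounded, and the matrix governing the
eigenvalue asymptotics need not be diagonalizable. We then show that the solvability of the main equation
can be replaced by a completeness condition, at the cost of an arbitrarily small change of finitely many
weights. This leads to a description of the characteristic matrices and of the spectra
which contains no solvability condition.

\vspace{1cm}

{\large \bf 1. Introduction and main results} \\

Let $L = L(Q, h, H)$ denote the boundary value problem
\begin{gather} \label{eqv}
 \ell y := -y'' + Q(x) y = \la y, \quad 0 < x < \pi, \\ \label{BC}
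 U(y) := y'(0) - h y(0) = 0, \quad V(y) := y'(\pi) + H y(\pi) = 0,
\end{gather}
for a function $y$ with values in $\CC^m$. The potential $Q \in L_2((0,\pi), \CC^{m \times m})$ and the
matrices $h, H \in \CC^{m \times m}$ are arbitrary. For $\om \in \CC^{m \times m}$, the class $A(\om)$
consists of the problems with
\begin{equation} \label{defom}
 h + H + \frac12 \int_0^\pi Q(x)\,dx = \om.
\end{equation}
Our aim is to describe the spectral data of the whole class $A(\om)$, for every $\om$.

For $m = 1$ and real coefficients, the answer goes back to I.M.~Gelfand and B.M.~Levitan
(see \cite{GL51, Mar, FY01}). Scalar problems with complex coefficients have at most finitely many
multiple eigenvalues. They were treated by V.A.~Tkachenko \cite{Tka02}, by S.A.~Buterin \cite{But07}
(see also \cite{BSY13}), and by S.~Albeverio, R.O.~Hryniv and Ya.V.~Mykytyuk \cite{AHM08}.
Stability results and some classes of scalar data for which the inverse problem is solvable can be
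found in \cite{Bond20, Bond24}. In the self-adjoint matrix case, the spectral data were characterized by
D.~Chelkak and E.~Korotyaev \cite{CK09}, by Ya.V.~Mykytyuk and N.S.~Trush \cite{MT10}, and by
N.P.~Bondarenko \cite{Bond11, Bond19}. The later extensions to general boundary conditions \cite{Bond21}
and to uniform stability \cite{Bond25} also concern self-adjoint problems.

The work closest to ours is \cite{Bond19}. Its Theorem~1 is, as far as we know, the most general
characterization available for the non-self-adjoint matrix problem \eqref{eqv}, \eqref{BC}.
It is proved under three restrictions:
\begin{enumerate}
\item[(i)] the matrix $\om$ is diagonalizable;
\item[(ii)] the Weyl matrix has only simple poles;
\item[(iii)] the residues at these poles (the weight matrices) are uniformly bounded.
\end{enumerate}
It is remarked there that finitely many multiple poles can be admitted. One of the conditions of that
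theorem is implicit: the main equation must be uniquely solvable at every point of $[0,\pi]$.
We remove (i)--(iii) in Theorem~\ref{thm:1}. In Theorems~\ref{thm:2} and~\ref{thm:3} we find out
how little the implicit condition restricts the data.

Let us introduce the spectral data. Denote by $\vv(x,\la)$ and $S(x,\la)$ the $m \times m$ solutions of
\eqref{eqv} with $\vv(0,\la) = S'(0,\la) = I_m$, $\vv'(0,\la) = h$, $S(0,\la) = 0$.
The {\it characteristic matrix} and the {\it Weyl matrix} of $L$ are
$$
 D(\la) := V(\vv), \qquad M(\la) := -(V(\vv))^{-1} V(S).
$$
The eigenvalues of $L$ are the zeros of $\det D$, and we count them with the multiplicities of these
zeros. Let $\sigma$ be the set of poles of $M$, and let
\begin{equation} \label{princ}
 M^{\mu}(\la) = \sum_{j \ge 0} \frac{\al_{\mu j}}{(\la - \mu)^{j+1}}, \quad \mu \in \sigma,
\end{equation}
be the principal parts of $M$. We call $\Lambda = \{\mu, M^{\mu}\}_{\mu \in \sigma}$ the
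{\it spectral data} of $L$. Under (ii), these are the eigenvalues and the weight matrices of \cite{Bond19}.

\medskip

{\bf Inverse Problem 1.} Recover $Q$, $h$ and $H$ from $\Lambda$.

\medskip

Let $\mbox{Sp}$ be the set of all collections $\Lambda = \{\mu, M^{\mu}\}_{\mu \in \sigma}$, where
$\sigma \subset \CC$ has no finite limit points and each $M^{\mu}$ is a nonzero finite sum of the form
\eqref{princ} with $\al_{\mu j} \in \CC^{m \times m}$. Divide the plane into the sets
$$
 \Omega_0 = \{ |\la| < 1/4 \}, \qquad \Omega_n = \{ (n - 1/2)^2 \le |\la| < (n + 1/2)^2 \}, \quad n \ge 1.
$$
For $\Lambda \in \mbox{Sp}$, put $\sigma_n = \sigma \cap \Omega_n$ and
$$
 d_\mu := \rank\, [\al_{\mu, j+k}]_{j,k \ge 0}, \qquad
 \al_n := \sum_{\mu \in \sigma_n} \al_{\mu 0}, \qquad
 \beta_n := \sum_{\mu \in \sigma_n} \bigl( (\mu - n^2) \al_{\mu 0} + \al_{\mu 1} \bigr).
$$
At a simple pole, $d_\mu$ is the rank of the residue. Throughout, $\{\kappa_n\}$ and $\{K_n\}$ stand for
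square-summable sequences of numbers and of matrices, which may differ from formula to formula.

\begin{lem} \label{lem:AR}
Let $L \in A(\om)$. Then $\sigma$ is the spectrum of $L$, the multiplicity of $\mu \in \sigma$ is $d_\mu$,
and the spectral data have the following properties.

(A) $\al_n = \dfrac{2}{\pi} I_m + \dfrac{K_n}{n}$ and $\beta_n = \dfrac{4}{\pi^2}\, \om + K_n$ for $n \ge 1$.

(R) $\sum\limits_{|\mu| < (n + 1/2)^2} d_\mu = m(n+1)$ for all sufficiently large $n$.
\end{lem}

Write $\la = \rho^2$ and $c(x,\la) = \cos \rho x$. Let $\al_0^0 = 1/\pi$ and $\al_n^0 = 2/\pi$, $n \ge 1$.
For data $\Lambda \in \mbox{Sp}$ satisfying (A) and (R), set
\begin{gather} \label{deff}
 f(s) := \sum_{n = 0}^{\iy} \Bigl( \sum_{\mu \in \sigma_n} \Res_{\la = \mu} c(s,\la) M^{\mu}(\la)
 - \al_n^0 \cos ns \cdot I_m \Bigr), \quad 0 < s < 2\pi, \\ \label{defF}
 F(x,t) := \tfrac12 \bigl( f(x+t) + f(|x-t|) \bigr).
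\end{gather}
We will see that the series converges in $L_2$ to a function with entries in $W_2^1[0,2\pi]$;
we always take its continuous version. The role of the {\it main equation} is played by the
Gelfand-Levitan equation
\begin{equation} \label{main}
 G(x,t) + F(x,t) + \int_0^x G(x,s) F(s,t)\,ds = 0, \quad 0 \le t \le x.
\end{equation}

\begin{thm} \label{thm:1}
Let $\om$ be any $m \times m$ matrix. A collection $\Lambda \in \mbox{\rm Sp}$ is the spectral data of a
problem $L \in A(\om)$ if and only if it satisfies (A), (R) and the following condition.

(M) For every $x \in (0,\pi]$, equation \eqref{main} has a unique solution $G(x,\cdot)$ with entries in $L_2(0,x)$.

The problem $L$ is uniquely determined by $\Lambda$.
\end{thm}

No asymptotics of individual eigenvalues or weight matrices are required. Under (i)--(iii), conditions
(A) and (R) follow from the conditions with the same names in \cite[Theorem~1]{Bond19} by summation
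over $\sigma_n$. When $\om$ has a multiple eigenvalue (for example, $\om = 0$ and $m \ge 2$),
the problems covered by that theorem form only a set of the first Baire category in $A(\om)$; see
Corollary~\ref{cor:meagre} in Section~7.

Condition (M) cannot be omitted (cf.\ \cite[Section~1.6.3]{FY01}). Indeed, take $m = 1$ and simple poles
$n^2$, $n \ge 0$, with residues $\al_0 = 1/\pi + b \ne 0$ and $\al_n = 2/\pi$, $n \ge 1$. Then $f \equiv b$, and (M) fails
exactly for real $b < -1/\pi$. In this example, an arbitrarily small change of one weight restores (M).
The next theorem tells us when the same happens in general. For a scalar entire function $\theta$ having no
zeros on $\sigma$, let $\theta \Lambda$ be the data obtained by replacing each $M^\mu$ with the principal
part of $\theta M^\mu$ at $\mu$. At a simple pole, this multiplies the weight matrix by the number $\theta(\mu)$.

\begin{thm} \label{thm:2}
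Let $\Lambda \in \mbox{\rm Sp}$ satisfy (A) and (R). There exists $\theta$ such that $\theta\Lambda$ is the
spectral data of a problem from $A(\om)$ if and only if the following condition holds.

(C) The columns of the matrices
$$
 \Res_{\la = \mu}\, (\la - \mu)^k c(x,\la) M^{\mu}(\la), \quad \mu \in \sigma, \quad k \ge 0,
$$
form a complete system in $L_2((0,\pi), \CC^m)$, and so do their transposed rows.

Moreover, under (C) there are an entire function $e$, with $e(\mu) = O(|\mu|^{-k})$ as $\mu \to \iy$ in $\sigma$ for every $k$,
and a closed set $\mathcal E \subset \CC$, contained in a countable union of $C^1$-arcs, such that one can take
$\theta = 1 + z e$ with any $z \notin \mathcal E$. For each such $z$, it is enough to apply the factor $\theta$
at finitely many poles and to leave the other principal parts unchanged.
\end{thm}

The set $\mathcal E$ has zero area, so $z$ can be arbitrarily small. Thus the explicit necessary conditions (A), (R), (C)
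are sufficient up to an arbitrarily small perturbation, which preserves the eigenvalues,
their multiplicities and the orders of the poles. For self-adjoint problems, where no perturbation is needed,
completeness conditions of this kind were used in \cite{MT10, Bond19}.

If the weights are not prescribed, then (C) disappears as well. Let $\mathcal P(\om)$ be the class of
entire matrix functions
\begin{equation} \label{defP}
 D(\la) = -\rho \sin \rho\pi \cdot I_m + \om \cos \rho\pi + \int_0^\pi P(t) \cos \rho t\,dt, \quad
 P \in L_2((0,\pi), \CC^{m \times m}).
\end{equation}

\begin{thm} \label{thm:3}
For every $\om$, the set of characteristic matrices of the problems $L \in A(\om)$ is exactly $\mathcal P(\om)$.
\end{thm}

\begin{cor} \label{cor:spec}
A sequence of complex numbers is the spectrum of a problem $L \in A(\om)$, with multiplicities, if and only if it can be
numbered as $\{\la_{nq}\}_{n \ge 0,\, q = \overline{1,m}}$ so that $\la_{n1}, \dots, \la_{nm}$ are the
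eigenvalues of a matrix $T_n = n^2 I_m + \frac{2}{\pi}\om + K_n$, where $\{\|K_n\|\} \in l_2$.
\end{cor}

For $m = 1$, results of the type of Theorem~\ref{thm:3} and Corollary~\ref{cor:spec} are known
\cite{Tka02, AHM08}, and we claim no priority in the scalar case.

The idea of the proofs is to keep close eigenvalues together. For large $n$, the sum of the principal parts over $\sigma_n$ equals
$(\la - T_n)^{-1} B_n$ with $m \times m$ matrices $T_n$ and $B_n$. They behave as regularly as the eigenvalues
and the weight numbers of a scalar problem, whatever the Jordan form of $T_n$ is.
Sums of weight matrices over groups of eigenvalues already appear in \cite{CK09, MT10, Bond19}. The representation
we use comes from the realization theory of rational matrix functions \cite{BGK, Kai}.
Equation \eqref{main} and its relation to triangular factorization are classical \cite{GL51, GK}.
For non-self-adjoint matrix potentials, related equations occur in the dynamical inverse problem \cite{ABR, BK20}.

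Section~2 contains algebraic facts about the spectral data, and Section~3 contains the asymptotic analysis.
In Section~4 we study the main equation and give a reconstruction algorithm. Theorem~\ref{thm:1} is proved in
Section~5, and Theorem~\ref{thm:2} in Section~6. In Section~7 we prove Theorem~\ref{thm:3} and
Corollary~\ref{cor:spec}, and return to the restrictions (i)--(iii).

\medskip

{\bf Notation.} We put $\tau = \mbox{Im}\,\rho$ and $\cH = L_2((0,\pi),\CC^m)$. Matrices carry the Euclidean operator norm,
and we often write $\la - T$ for $\la I - T$. Entire functions of a square matrix, such as $c(x,T)$, are defined by power series.
The symbols $\tp$ and $\dagger$ denote transposition and the Hilbert space adjoint. An asterisk marks objects
related to the equation $-Z'' + ZQ = \la Z$. In particular, $\vv^*$ and $S^*$ are its solutions with the same initial
values as $\vv$ and $S$. The letter $L$ also denotes the operator in $\cH$ given by \eqref{eqv}, \eqref{BC}.
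By $\cF_x$ we denote the integral operator with kernel $F$ in $L_2((0,x),\CC^m)$. By the Fredholm alternative,
(M) means that $I + \cF_x$ is invertible for all $x \in (0,\pi]$.

\bigskip

{\large \bf 2. Properties of the spectral data}\\

\begin{lem} \label{lem:deg}
Let $D$ and $D_1$ be $m \times m$ matrix functions analytic near $\mu$, with $\det D \not\equiv 0$ and
$\rank\,[D(\mu), D_1(\mu)] = m$. Then the number $d_\mu$, computed for the principal part of $D^{-1} D_1$,
equals the order of the zero of $\det D$ at $\mu$.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the space of germs of analytic $\CC^m$-valued functions at $\mu$. If $u = \sum u_k (\la-\mu)^k \in \mathcal O$,
the coefficient of $(\la-\mu)^{-j-1}$ in $D^{-1} D_1 u$ is $\sum_k \al_{\mu,j+k} u_k$. Hence
$d_\mu = \dim\, (D^{-1} D_1 \mathcal O + \mathcal O)/\mathcal O$. The rank hypothesis gives
$D_1 \mathcal O + D \mathcal O = \mathcal O$, so $d_\mu = \dim\, (D^{-1}\mathcal O)/\mathcal O$.
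Up to analytic invertible factors on both sides, $D$ equals $\mbox{diag}\{(\la-\mu)^{k_q}\}$ (the local Smith form).
Both numbers in question are therefore equal to $k_1 + \dots + k_m$.
\end{proof}

\begin{lem} \label{lem:green}
If $\det D(\la) \ne 0$, then $(\la - L)^{-1}$ is the integral operator with the continuous kernel
\begin{equation} \label{green}
 \Gamma(x,t,\la) = \vv(x,\la) M(\la) \vv^*(t,\la) +
 \begin{cases} S(x,\la) \vv^*(t,\la), & t \le x, \\ \vv(x,\la) S^*(t,\la), & t \ge x. \end{cases}
\end{equation}
In particular, $\Gamma(0,0,\la) = M(\la)$.
\end{lem}

\begin{proof}
The product
$$
 \begin{pmatrix} {S^*}' & -S^* \\ -{\vv^*}' & \vv^* \end{pmatrix}
 \begin{pmatrix} \vv & S \\ \vv' & S' \end{pmatrix}
$$
is independent of $x$ and equals $I_{2m}$ at $x = 0$. Reversing the order of the factors, we get
$S\vv^* = \vv S^*$ and $S'\vv^* - \vv' S^* = I_m$. So $\Gamma$ is continuous, and $y(x) = \int_0^\pi \Gamma(x,t,\la) u(t)\,dt$
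solves $\la y - \ell y = u$. The boundary conditions hold because $U(\vv) = 0$ and $V(\vv) M + V(S) = 0$.
\end{proof}

A rational $m \times m$ matrix function $R$ with $R(\iy) = 0$ admits a {\it realization} $R(\la) = C(\la - T)^{-1} B$,
where $T$ is a square matrix of some order $r$. A realization with the least possible $r$ is called {\it minimal}.
We need two standard facts (see \cite{BGK} and \cite[Chapter~6]{Kai}).

\smallskip

{\it (F1) A realization is minimal if and only if the columns of the matrices $T^k B$, $k \ge 0$, span $\CC^r$, and the rows of
the matrices $C T^k$, $k \ge 0$, span the space of rows of length $r$.

(F2) In a minimal realization, the eigenvalues of $T$ are the poles of $R$. The algebraic multiplicity of an eigenvalue $\mu$ is
the number $d_\mu$ computed for the principal part of $R$ at $\mu$.}

\smallskip

By (F2), a direct sum of minimal realizations of functions without common poles is minimal.

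We call a sequence $\Sigma = \{C_n, T_n, B_n\}_{n \ge 0}$ of matrices of sizes $m \times r_n$, $r_n \times r_n$, $r_n \times m$
($r_n \ge 0$) an {\it $\om$-system} if the spectrum of each $T_n$ lies in $\Omega_n$ and, for all large $n$,
\begin{equation} \label{sys}
 r_0 + \dots + r_n = m(n+1), \quad C_n = I_m, \quad T_n = n^2 I_m + \frac{2}{\pi}\om + K_n, \quad
 B_n = \frac{2}{\pi} I_m + \frac{K_n}{n}.
\end{equation}
We put $M_n(\la) = C_n(\la - T_n)^{-1} B_n$ and call $\Sigma$ {\it minimal} if all these realizations are minimal.
The poles and the principal parts of all the functions $M_n$ form the data {\it generated} by $\Sigma$.

\begin{lem} \label{lem:sys}
Data $\Lambda \in \mbox{\rm Sp}$ satisfy (A) and (R) if and only if they are generated by a minimal $\om$-system.
\end{lem}

\begin{proof}
Let $C_n(\la - T_n)^{-1} B_n$ be a minimal realization of $\sum_{\mu \in \sigma_n} M^\mu(\la)$. By (F2) and the expansion at infinity,
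$$
 r_n = \sum_{\mu \in \sigma_n} d_\mu, \qquad \al_n = C_n B_n, \qquad \beta_n = C_n (T_n - n^2) B_n.
$$
Thus \eqref{sys} implies (A) and (R). Conversely, (A) and (R) show that, for large $n$, we have $r_n = m$ and $C_n B_n$ is invertible.
Then $C_n$ is invertible, and we replace the triple with $(I_m, C_n T_n C_n^{-1}, C_n B_n)$. For the new triple,
$B_n = \al_n$ and $T_n = n^2 + \beta_n \al_n^{-1}$, which gives \eqref{sys}.
\end{proof}

For an entire matrix function $\ga(\la) = \sum \ga_j \la^j$ with $m$ columns, put $\ga\langle n \rangle := \sum \ga_j C_n T_n^j$.
This matrix does not involve $B_n$. The sum of the residues of $\la^k \ga(\la) M_n(\la)$ equals $\ga\langle n \rangle T_n^k B_n$.
By (F1), for a minimal system we obtain
\begin{equation} \label{entire}
 \ga(\la) M_n(\la) \text{ is entire} \quad \Longleftrightarrow \quad \ga\langle n \rangle = 0.
\end{equation}

\bigskip

{\large \bf 3. Asymptotics}\\

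The treatment of the remainder in the next lemma follows \cite[Section~3]{Bond19}.

\begin{lem} \label{lem:D}
Let $D \in \mathcal P(\om)$, and let $n$ be large. Then $\det D$ has $m(n+1)$ zeros in the disk $|\la| < (n+1/2)^2$, and
\begin{equation} \label{Dbig}
 D^{-1}(\la) = O\bigl(n^{-1} \exp(-|\tau|\pi)\bigr), \quad |\la| = (n+1/2)^2.
\end{equation}
The zeros belonging to $\Omega_n$ lie inside the circle $\ga_n = \{\la = n^2 + \frac{2}{\pi}\zeta \colon |\zeta| = \|\om\| + 1\}$, and
\begin{equation} \label{Dsmall}
 (-1)^{n+1} D^{-1}(\la) = (\zeta - \om_n)^{-1} + O(\kappa_n/n), \quad \la \in \ga_n,
\end{equation}
where $\om_n = \om + K_n$ does not depend on $\zeta$.
\end{lem}

\begin{proof}
On the circle $|\la| = (n+1/2)^2$, the quantity $|\sin\rho\pi| \exp(-|\tau|\pi)$ is bounded below uniformly in $n$, so
$D = -\rho\sin\rho\pi\,(I_m + O(n^{-1}))$. This gives \eqref{Dbig} and, by Rouch\'e's theorem, the number of zeros.
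In particular, $\Omega_n$ contains $m$ zeros. On $\ga_n$ we have $\rho = n + \zeta/(\pi n) + O(n^{-3})$, whence
\begin{gather*}
 \rho \sin\rho\pi = (-1)^n \zeta + O(n^{-2}), \qquad \cos\rho\pi = (-1)^n + O(n^{-2}), \\
 \int_0^\pi P(t)\cos\rho t\,dt = \int_0^\pi P(t)\cos nt\,dt - \frac{\zeta}{\pi n}\int_0^\pi tP(t)\sin nt\,dt + O(n^{-2}).
\end{gather*}
Put $\om_n = \om + (-1)^n \int_0^\pi P(t)\cos nt\,dt$. By Bessel's inequality, $\om_n = \om + K_n$ and
$(-1)^{n+1} D = \zeta - \om_n + O(\kappa_n/n)$. This yields \eqref{Dsmall}. By Rouch\'e's theorem again,
$\ga_n$ encloses $m$ zeros of $\det D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:AR}]
For arbitrary $Q$, $h$, $H$, one has the standard formulas (see \cite[Section~3]{Bond19})
\begin{gather*}
 V(\vv) = -\rho\sin\rho\pi \cdot I_m + \om\cos\rho\pi + \frac12\int_0^\pi Q(t)\cos\rho(\pi-2t)\,dt + O\bigl(\rho^{-1}\exp(|\tau|\pi)\bigr), \\
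 V(S) = \cos\rho\pi \cdot I_m + (\om - h)\frac{\sin\rho\pi}{\rho} - \frac{1}{2\rho}\int_0^\pi Q(t)\sin\rho(\pi-2t)\,dt + O\bigl(\rho^{-2}\exp(|\tau|\pi)\bigr).
\end{gather*}
The first one and the Paley-Wiener theorem show that $V(\vv) \in \mathcal P(\om)$.
The matrix $[V(\vv), V(S)]$ is the product of $[H, I_m]$ and an invertible $2m \times 2m$ matrix, so its rank is $m$.
Now Lemmas~\ref{lem:deg} and~\ref{lem:D} give the assertion on multiplicities and (R).

The second formula gives $V(S) = (-1)^n (I_m + O(\kappa_n/n))$ on $\ga_n$. Thus $M(\la) = (\zeta - \om_n)^{-1} + O(\kappa_n/n)$ there.
The eigenvalues of $\om_n$ lie in the disk $|\zeta| < \|\om\| + 1$ for large $n$. Therefore
$$
 \al_n = \frac{1}{2\pi i}\oint_{\ga_n} M\,d\la = \frac{2}{\pi} I_m + \frac{K_n}{n}, \qquad
 \beta_n = \frac{1}{2\pi i}\oint_{\ga_n} (\la - n^2) M\,d\la = \frac{4}{\pi^2}\,\om_n + \frac{K_n}{n},
$$
and (A) follows.
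\end{proof}

Now let $\Sigma$ be any $\om$-system. For large $n$, the binomial series defines a square root of $T_n$:
\begin{equation} \label{defE}
 T_n = (n + E_n)^2, \qquad E_n := n\bigl(I_m + n^{-2}(T_n - n^2)\bigr)^{1/2} - n = \frac{\om}{\pi n} + \frac{K_n}{n}.
\end{equation}
Consequently, uniformly for $s \in [0,2\pi]$,
\begin{equation} \label{taylor}
 c(s,T_n) = \sum_{k=0}^{\iy} \frac{s^k}{k!}\, E_n^k \cos\Bigl(ns + \frac{k\pi}{2}\Bigr) = \cos ns \cdot I_m + O(n^{-1}).
\end{equation}
We associate with $\Sigma$ the function
\begin{equation} \label{fsys}
 f(s) = \sum_{n=0}^{\iy} \bigl( C_n c(s,T_n) B_n - \al_n^0 \cos ns \cdot I_m \bigr),
\end{equation}
which is the function \eqref{deff} of the data generated by $\Sigma$. So $F$, $\cF_x$ and condition (M) make sense for systems.

We identify square-summable sequences $v = \{v_n\}$, $v_n \in \CC^{r_n}$, with elements of $l_2$ by listing all the coordinates in order.
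Let $\Pi_N$ be the projection onto the first $m(N+1)$ coordinates. Define $X \colon l_2 \to \cH$ and $Y \colon \cH \to l_2$ by
$$
 (Xv)(x) = \sum_{n=0}^{\iy} C_n c(x,T_n) v_n, \qquad (Yu)_n = \int_0^\pi c(t,T_n) B_n u(t)\,dt.
$$
For the {\it free system} $\{I_m, n^2 I_m, \al_n^0 I_m\}$, these operators are the mutually inverse isomorphisms $X^0$ and $Y^0$
given by the cosine Fourier series.

\begin{lem} \label{lem:XY}
Let $\Sigma$ be an $\om$-system.

(a) The series \eqref{fsys} converges in $L_2(0,2\pi)$, and $f \in W_2^1([0,2\pi], \CC^{m \times m})$.

(b) The operators $X$, $Y$ are bounded and Fredholm of index zero, and $XY = I + \cF_\pi$.

(c) If $X$ and $Y$ are invertible, then $\Sigma$ is minimal.

(d) If $\Sigma$ is minimal, then its data satisfy (C) if and only if $X$ and $Y$ are invertible.
\end{lem}

\begin{proof}
(a) Drop finitely many terms, so that \eqref{sys} and \eqref{defE} hold and $\|E_n\| \le 1$, and insert \eqref{taylor} into \eqref{fsys}.
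The terms with $k = 0$ and $k = 1$ give
$$
 \sum_n \frac{K_n}{n}\cos ns - s\sum_n \Bigl( \frac{2\om}{\pi^2 n} + \frac{K_n}{n} \Bigr) \sin ns.
$$
This function is in $W_2^1$, because $\sum_{n \ge 1} n^{-1}\sin ns = (\pi - s)/2$ on $(0,2\pi)$.
For $k \ge 2$ we have $E_n^k B_n = O(n^{-2})$ uniformly in $k$. Hence the corresponding double series converges absolutely and
uniformly, and the functions $\sum_n E_n^k B_n \cos(ns + k\pi/2)$ are bounded in $W_2^1$ uniformly in $k$.
The $C^1[0,2\pi]$-norms of $s^k/k!$ are summable, which proves (a).

(b) For large $n$, the block $v_n$ occupies the same coordinates as for the free system. By \eqref{sys} and \eqref{taylor},
$X - X^0$ and $Y - Y^0$ are Hilbert-Schmidt operators. This proves the first claim. Since
$2c(x,T)c(t,T) = c(x+t,T) + c(|x-t|,T)$, for large $N$ the operator $X\Pi_N Y - X^0 \Pi_N Y^0$ has the kernel \eqref{defF},
with $f$ replaced by the $N$-th partial sum of \eqref{fsys}. As $N \to \iy$, we get $XY - I = \cF_\pi$.

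(c) If $C_n T_n^k v_n = 0$ for all $k$, then $C_n c(x,T_n) v_n \equiv 0$, and $v_n = 0$ since $X$ is injective.
If a row $w$ satisfies $w T_n^k B_n = 0$ for all $k$, then $w (Yu)_n = 0$ for all $u$, and $w = 0$ since $Y$ is onto. Apply (F1).

(d) By Hermite interpolation, the linear combinations of the matrices in (C) with $\mu \in \sigma_n$ are exactly the matrices
$C_n p(T_n) c(x,T_n) B_n$, where $p$ is a scalar polynomial. By (F1), their columns span the same space as the columns of
$C_n c(x,T_n)$, and their rows span the same space as the rows of $c(x,T_n) B_n$. So (C) says that $X$ has dense range and $Y$
is injective. By (b), this is equivalent to invertibility.
\end{proof}

For large $N$, let $\Sigma^N$ be the $\om$-system obtained from $\Sigma$ by replacing the triples with $n \le N$ by the free ones.
By \eqref{sys} and \eqref{taylor}, its operators satisfy
\begin{equation} \label{trunc}
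 \|X^N - X^0\| + \|Y^N - Y^0\| + \|X^N Y^N - I\| = O(N^{-1/2}).
\end{equation}

\bigskip

{\large \bf 4. Solution of Inverse Problem 1}\\

For any $Q \in L_2$ and $h$, there are kernels $G$ and $G^*$, continuous for $0 \le t \le x \le \pi$, such that
\begin{equation} \label{transf}
 \vv(x,\la) = c(x,\la) I_m + \int_0^x G(x,t) c(t,\la)\,dt, \quad
 \vv^*(x,\la) = c(x,\la) I_m + \int_0^x G^*(x,t) c(t,\la)\,dt.
\end{equation}
These are the usual transformation operators \cite[Chapter~1]{Mar}; their construction by successive approximations is the same for
scalar and matrix coefficients. Introduce in $\cH$ the Volterra operators
$$
 (\cG u)(x) = \int_0^x G(x,t) u(t)\,dt, \qquad (\cG^* u)(t) = \int_t^\pi G^*(x,t) u(x)\,dx.
$$
We call integral operators of these two types {\it lower} and {\it upper}, respectively.
The next lemma is a matrix form of the Gelfand-Levitan construction. We prove it, since no symmetry is available here
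and we need continuity with respect to $f$.

\begin{lem} \label{lem:GL}
(a) The pairs $(x,f)$ for which $I + \cF_x$ is invertible form an open subset of $[0,\pi] \times C([0,2\pi], \CC^{m \times m})$
(all pairs with $x = 0$ are included). In particular, (M) is preserved by uniformly small perturbations of $f$.

(b) Let $f \in W_2^1$ satisfy (M). Let $G$ solve \eqref{main}, and let $G^*$ solve
\begin{equation} \label{main*}
 G^*(x,t) + F(t,x) + \int_0^x F(t,s) G^*(x,s)\,ds = 0, \quad 0 \le t \le x.
\end{equation}
Then $G$ and $G^*$ are continuous, $\ee(x) := G(x,x)$ belongs to $W_2^1$, and \eqref{transf} holds for $Q = 2\ee'$, $h = \ee(0)$.
The map $f \mapsto (Q,h)$ is continuous from $W_2^1$ to $L_2 \times \CC^{m \times m}$, and
\begin{equation} \label{factor}
 (I + \cG)(I + \cF_\pi)(I + \cG^*) = I.
\end{equation}
\end{lem}

\begin{proof}
1. Rescale $(0,x)$ to $(0,1)$. The integral operators in \eqref{main} and \eqref{main*} become compact operators on continuous
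functions on $[0,1]$. They depend continuously in norm on $(x,f)$ and vanish at $x = 0$. This proves (a).
The two equations are transposed to each other. So under (M) both are uniquely solvable, their solutions are continuous on the
triangle, and these solutions depend continuously on $f$ in the uniform norm.

Multiply \eqref{main} by $G^*(x,t)$ on the right, multiply \eqref{main*} by $G(x,t)$ on the left, and integrate over $t$. We get
$\int_0^x F(x,t) G^*(x,t)\,dt = \int_0^x G(x,t) F(t,x)\,dt$. Setting $t = x$ in both equations, we conclude that $G^*(x,x) = \ee(x)$.

Equation \eqref{main} says that $(I + \cG)(I + \cF_\pi) - I$ is upper, and \eqref{main*} says that $(I + \cF_\pi)(I + \cG^*) - I$ is lower.
So the difference of the two sides of \eqref{factor} is both upper and lower, and therefore vanishes.

2. Suppose that $f$ is an even polynomial. Then $F$, $G$, $G^*$ are smooth. Writing $\partial_1$, $\partial_2$ for the partial derivatives, we have
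$\partial_1^2 F = \partial_2^2 F$ and $\partial_1 F(0,t) = \partial_2 F(x,0) = 0$. Hence $\partial_2 G(x,0) = 0$ by \eqref{main}.
Apply $\partial_1^2 - \partial_2^2$ to \eqref{main} and integrate by parts twice. For $J = \partial_1^2 G - \partial_2^2 G$ and $Q = 2\ee'$, this gives
$$
 J(x,t) + Q(x) F(x,t) + \int_0^x J(x,s) F(s,t)\,ds = 0.
$$
By (M), $J = QG$. If $\vv$ is defined by \eqref{transf}, another integration by parts yields
$$
 \vv'' + \la\vv = 2\ee'(x) c(x,\la) + \int_0^x J(x,t) c(t,\la)\,dt = Q\vv, \qquad \vv(0,\la) = I_m, \quad \vv'(0,\la) = \ee(0).
$$
In the same way, \eqref{main*} gives $\partial_1^2 G^* - \partial_2^2 G^* = G^* Q$ and the assertion for $\vv^*$.

We also need a formula for $Q$. Differentiation of \eqref{main} in $x$ gives
$$
 \partial_1 G(x,t) + \int_0^x \partial_1 G(x,s) F(s,t)\,ds = -R(x,t), \qquad R(x,t) := \partial_1 F(x,t) + \ee(x) F(x,t).
$$
Multiply by $G^*(x,t)$, integrate, and use \eqref{main*}. We find that $\int_0^x \partial_1 G(x,s) F(s,x)\,ds = \int_0^x R G^*\,dt$.
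Thus $\partial_1 G(x,x) = -R(x,x) - \int_0^x R G^*\,dt$. Next,
$\partial_2 G(x,x) = -\partial_2 F(x,x) - \int_0^x G(x,s)\,\partial_2 F(s,x)\,ds$. Adding these relations and using \eqref{main*} with $t = x$, we obtain
\begin{equation} \label{formQ}
 Q(x) = -2f'(2x) + 2\ee^2(x) - \int_0^x \bigl( p(x,t) G^*(x,t) + G(x,t) p(x,t) \bigr)\,dt,
\end{equation}
where $p(x,t) = f'(x+t) + f'(x-t)$.

3. By step 1, the right-hand side of \eqref{formQ} is a continuous $L_2$-valued function on the open set of all $f \in W_2^1$ satisfying (M).
Even polynomials are dense in $W_2^1[0,2\pi]$. Passing to the limit, we see that $\ee \in W_2^1$ and that $Q = 2\ee'$ is given by \eqref{formQ} for every such $f$.
Solutions of the Cauchy problem depend continuously on $(Q,h)$, so \eqref{transf} also holds in the limit.
\end{proof}

Given an $\om$-system $\Sigma$ and a pair $(Q,h)$, put
$$
 \vv_n(x) = \frac{1}{2\pi i}\oint \vv(x,\la) C_n (\la - T_n)^{-1} d\la, \qquad
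 \vv_n^*(x) = \frac{1}{2\pi i}\oint (\la - T_n)^{-1} B_n \vv^*(x,\la)\,d\la,
$$
where the contour encloses the spectrum of $T_n$. Then
\begin{equation} \label{eqphin}
\begin{array}{lll}
 -\vv_n'' + Q\vv_n = \vv_n T_n, & \vv_n(0) = C_n, & \vv_n'(0) = hC_n, \\[1mm]
 -{\vv_n^*}'' + \vv_n^* Q = T_n \vv_n^*, \quad & \vv_n^*(0) = B_n, \quad & {\vv_n^*}'(0) = B_n h.
\end{array}
\end{equation}
Expanding $\vv$ and $\vv^*$ in powers of $\la$, we also get
\begin{equation} \label{prod}
 \vv_n(x)\vv_n^*(t) = \frac{1}{2\pi i}\oint \vv(x,\la) M_n(\la) \vv^*(t,\la)\,d\la.
\end{equation}
By \eqref{transf}, the operators $\cX := (I + \cG)X$ and $\cY := Y(I + \cG^*)$ act as follows:
\begin{equation} \label{cXY}
 \cX v = \sum_{n=0}^{\iy} \vv_n v_n, \qquad (\cY u)_n = \int_0^\pi \vv_n^*(t) u(t)\,dt.
\end{equation}
They are Fredholm of index zero, so the relations $\cX\cY = I$ and $\cY\cX = I$ are equivalent.
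By Lemma~\ref{lem:XY}(b), each of them is equivalent to \eqref{factor}.

\begin{lem} \label{lem:nec}
The spectral data of any $L \in A(\om)$ satisfy (M), and the solution of \eqref{main} is the kernel $G$ from \eqref{transf}.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:AR} and~\ref{lem:sys}, the spectral data are generated by a minimal $\om$-system.
Let $N$ be large. By \eqref{green}, \eqref{prod} and \eqref{cXY}, the Riesz projection of $L$ for the disk $|\la| < (N+1/2)^2$
equals $\cX\Pi_N\cY$. It is idempotent, so
\begin{equation} \label{idem}
 \cX\,(\Pi_N \cY\cX \Pi_N - \Pi_N)\,\Pi_N\cY = 0.
\end{equation}
The direct sum $(C,T,B)$ of the triples with $n \le N$ is a minimal realization. By (F1), the columns of $Cc(x,T)$ are linearly independent
functions, and so are the rows of $c(x,T)B$. Hence $\cX$ is injective on $\Pi_N l_2$, and $\Pi_N\cY$ maps onto $\Pi_N l_2$.
Now \eqref{idem} gives $\Pi_N \cY\cX \Pi_N = \Pi_N$. Letting $N \to \iy$, we get $\cY\cX = I$, and so \eqref{factor} holds.

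Thus $I + \cF_\pi = (I + \cG)^{-1}(I + \cG^*)^{-1}$. The first factor differs from $I$ by a lower Volterra operator, and the second by an upper one.
Therefore $I + \cF_x$ is the product of the compressions of these factors to $L_2((0,x),\CC^m)$, and both compressions are invertible. This is (M).
Finally, $(I + \cG)(I + \cF_\pi) - I = (I + \cG^*)^{-1} - I$ is upper, which is equation \eqref{main}.
\end{proof}

The solution $\vv$ determines $Q$ and $h$. Hence Lemmas~\ref{lem:GL} and~\ref{lem:nec} prove that Inverse Problem~1 has only one solution
and justify the following procedure.

\medskip

{\bf Algorithm 1.} Let the spectral data $\Lambda$ be known.
\begin{enumerate}
\item Compute $\om = \frac{\pi^2}{4}\lim \beta_n$ and the kernel $F$ from \eqref{deff}, \eqref{defF}.
\item Solve \eqref{main} for each $x$.
\item Put $Q(x) = 2\frac{d}{dx}G(x,x)$, $h = G(0,0)$, $H = \om - G(\pi,\pi)$.
\end{enumerate}

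\bigskip

{\large \bf 5. Proof of Theorem 1}\\

Necessity follows from Lemmas~\ref{lem:AR} and~\ref{lem:nec}, and uniqueness has just been proved.
In view of Lemma~\ref{lem:sys}, sufficiency is a consequence of the next statement.

\begin{lem} \label{lem:suff}
An $\om$-system satisfying (M) is minimal and generates the spectral data of a problem $L \in A(\om)$.
\end{lem}

\begin{proof}
Since $I + \cF_\pi$ is invertible, Lemma~\ref{lem:XY} shows that $X$ and $Y$ are invertible and that the system is minimal.
Take $Q$ and $h$ from Lemma~\ref{lem:GL}. By \eqref{factor}, $\cX\cY = I$ and $\cY\cX = I$. The last relation means that
\begin{equation} \label{biorth}
 \int_0^\pi \vv_n^*\vv_n\,dx = I_{r_n}, \qquad \int_0^\pi \vv_k^*\vv_n\,dx = 0, \quad k \ne n.
\end{equation}
By \eqref{eqphin}, the matrix ${\vv_k^*}'\vv_n - \vv_k^*\vv_n'$ vanishes at $x = 0$, and its derivative is
$\vv_k^*\vv_n T_n - T_k\vv_k^*\vv_n$. So \eqref{biorth} gives
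\begin{equation} \label{wron}
 {\vv_k^*}'(\pi)\vv_n(\pi) = \vv_k^*(\pi)\vv_n'(\pi), \quad k, n \ge 0.
\end{equation}
It follows from \eqref{taylor}, \eqref{transf} and the Riemann-Lebesgue lemma that the functions $\vv_n$, $\vv_n^*$ are uniformly bounded and that
$(-1)^k\vv_k^*(\pi) \to \frac{2}{\pi} I_m$. Fix $k$ for which $\vv_k^*(\pi)$ is invertible, and define
$$
 H := -(\vv_k^*(\pi))^{-1}{\vv_k^*}'(\pi), \qquad L := L(Q,h,H).
$$
By \eqref{eqphin} and \eqref{wron}, $U(\vv_n) = V(\vv_n) = 0$ and $L\vv_n = \vv_n T_n$ for all $n$.

Let $\la$ be an eigenvalue neither of $L$ nor of any $T_n$. Applying the resolvent to the expansion $u = \cX\cY u$, we get
$(\la - L)^{-1}u = \sum_n \vv_n(\la - T_n)^{-1}(\cY u)_n$. Since $(\la - T_n)^{-1} = O(n^{-2})$, the series
$\sum_n \vv_n(x)(\la - T_n)^{-1}\vv_n^*(t)$ converges uniformly. Its sum therefore equals the continuous kernel $\Gamma(x,t,\la)$ everywhere.
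At $x = t = 0$ we obtain
$$
 M(\la) = \sum_{n=0}^{\iy} C_n(\la - T_n)^{-1}B_n.
$$
This series converges locally uniformly in $\la$ after finitely many terms are removed. So the system generates the spectral data of $L$.
Comparing the limits of $\beta_n$ given by Lemmas~\ref{lem:AR} and~\ref{lem:sys}, we see that $L \in A(\om)$.
\end{proof}

\bigskip

{\large \bf 6. Conditions (M) and (C)}\\

By Lemma~\ref{lem:XY}, condition (C) is the invertibility of $I + \cF_x$ at the single point $x = \pi$.
To reach the other points, we include the system in a family depending on a complex parameter $z$. The value $z = 0$ will be good for $x$
near $\pi$, and a large positive value will be good for the remaining $x$. Analyticity then shows that almost every $z$ is good for all $x$ at once.

\begin{lem} \label{lem:generic}
Let $\Sigma = \{C_n,T_n,B_n\}$ be an $\om$-system with invertible $X$ and $Y$. Then there are an entire function $e$, with
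$e(T_n) = O(n^{-k})$ for every $k$, and a closed set $\mathcal E$, contained in a countable union of $C^1$-arcs, such that the $\om$-system
$$
 \Sigma(z) = \{C_n,\ T_n,\ (I + z e(T_n))B_n\}
$$
satisfies (M) for all $z \in \CC \setminus \mathcal E$.
\end{lem}

\begin{proof}
1. {\it The choice of $e$.} By Lemma~\ref{lem:GL}(a), there is $a \in (0,\pi)$ such that $I + \cF_x$ is invertible for $a \le x \le \pi$.
Using \eqref{trunc}, fix a large $N$ with $\|X^N Y^N - I\| \le 1/2$. Choose a real polynomial $p \not\equiv 0$ such that $p(n^2) = 0$ and $p(T_n) = 0$ for $n \le N$.
Choose also a real even smooth function $\chi_0 \not\equiv 0$ with support in $(a - \pi, \pi - a)$. Put
$$
 \chi = p\Bigl(-\frac{d^2}{ds^2}\Bigr)\chi_0, \qquad
 g(\la) = \int_{\mathbb R} \chi(s)c(s,\la)\,ds = p(\la)\int_{\mathbb R}\chi_0(s)c(s,\la)\,ds, \qquad e = g^2.
$$
Then $g \not\equiv 0$, while $g(n^2) = 0$ and $g(T_n) = 0$ for $n \le N$. Integration by parts and \eqref{taylor} show that the sequence $T_n^k g(T_n)$ is bounded for every $k$.
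This gives the decay of $e(T_n)$. Hence $\Sigma(z)$ is an $\om$-system. Its function \eqref{fsys} is $f + z f^1$, where
\begin{equation} \label{f1}
 f^1(s) = \sum_{n > N} c(s,T_n)\,g^2(T_n)\,B_n,
\end{equation}
and this series converges uniformly. Let $F^1$ and $\cF_x^1$ be the kernel and the operators corresponding to $f^1$.

2. {\it Positivity of the perturbation on $(0,a)$.} Define $W \colon L_2((0,a),\CC^m) \to \cH$ by
$$
 (Wu)(t) = \int_0^a \bigl(\chi(t-s) + \chi(t+s)\bigr)u(s)\,ds.
$$
For $0 < s < a$, the support of $\chi(\cdot - s)$ lies in $(-\pi,\pi)$. Therefore
\begin{equation} \label{conv}
 \int_0^\pi \bigl(\chi(t-s) + \chi(t+s)\bigr)c(t,\la)\,dt = \int_{\mathbb R}\chi(t-s)\cos\rho t\,dt = g(\la)c(s,\la).
\end{equation}
Thus $W$ multiplies the cosine transform by $g$, and so $W$ is injective. Identity \eqref{conv} remains true with a matrix in place of $\la$,
and $\chi$ is real. The terms with $n \le N$ drop out because $g(n^2) = 0$, and we get
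$$
 (W^\dagger X^N Y^N W u)(x) = \sum_{n > N} c(x,T_n)\,g^2(T_n)\int_0^a c(t,T_n)B_n u(t)\,dt = (\cF_a^1 u)(x).
$$
By the choice of $N$,
\begin{equation} \label{pos}
 \mbox{Re}\,(\cF_a^1 u, u) \ge \tfrac12\|Wu\|^2.
\end{equation}

We claim that, for some $z_0 > 0$, one has $\mbox{Re}\,((I + \cF_a + z_0\cF_a^1)u,u) > 0$ for all $u \ne 0$.
Otherwise, by \eqref{pos}, there are unit vectors $u_k$, $k \ge 1$, such that
$$
 1 + \mbox{Re}\,(\cF_a u_k,u_k) + \tfrac{k}{2}\|Wu_k\|^2 \le 0.
$$
Then $Wu_k \to 0$. Since $W$ is injective, $u_k \to 0$ weakly. The operator $\cF_a$ is compact, so $\cF_a u_k \to 0$, and the inequality fails for large $k$.
The claim is proved. Applying it to functions supported in $(0,x)$, we see that $I + \cF_x + z_0\cF_x^1$ is injective, hence invertible, for all $x \le a$.

3. {\it The exceptional set.} Consider the Fredholm determinant of the kernel $F^z = F + zF^1$ on $(0,x)$:
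$$
 \mathscr D(x,z) = 1 + \sum_{k=1}^{\iy}\frac{1}{k!}\sum_{j_1,\dots,j_k = 1}^m\ \int\limits_{[0,x]^k}
 \det\bigl[F^z_{j_\nu j_l}(t_\nu,t_l)\bigr]_{\nu,l=1}^k\,dt_1\dots dt_k.
$$
It vanishes exactly when $I + \cF_x + z\cF_x^1$ is not invertible. Extend $f$ and $f^1$ continuously beyond $2\pi$, so that $\mathscr D$ is defined for all $x \ge 0$.
The integrands are continuous, so each term is a polynomial in $z$ and is continuously differentiable in $x$. By Hadamard's inequality, the series and its termwise
$x$-derivative converge locally uniformly. Thus $\mathscr D$ is entire in $z$. By Cauchy's formula, all the derivatives $\partial_z^j\mathscr D$ are $C^1$-functions of $(x,z)$.

Let $\mathcal E$ be the set of $z$ such that $\mathscr D(x,z) = 0$ for some $x \in [0,\pi]$. It is closed, and $\Sigma(z)$ satisfies (M) for $z \notin \mathcal E$.
We have $\mathscr D(0,z) = 1$, $\mathscr D(x,z_0) \ne 0$ for $x \le a$, and $\mathscr D(x,0) \ne 0$ for $a \le x \le \pi$.
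So $\mathscr D(x,\cdot) \not\equiv 0$ for each $x \in [0,\pi]$, and every zero of $\mathscr D$ in $[0,\pi] \times \CC$ belongs to one of the sets
$$
 Z_j = \{(x,z) \colon x > 0,\ \partial_z^j\mathscr D(x,z) = 0,\ \partial_z^{j+1}\mathscr D(x,z) \ne 0\}, \quad j \ge 0.
$$
By the implicit function theorem, $Z_j$ is locally the graph of a $C^1$-function $z = z(x)$ of the real variable $x$. Countably many such graphs cover all the sets $Z_j$,
and their projections to the $z$-plane cover $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The spectral data of any problem satisfy (M), and hence (C) by Lemma~\ref{lem:XY}. If $\theta(\mu) \ne 0$, the passage from $M^\mu$ to the principal part of $\theta M^\mu$ does not change
the linear span of the matrices in (C) related to $\mu$. So (C) is necessary.

Conversely, let (C) hold, and let $\Sigma$ be a minimal $\om$-system generating $\Lambda$. By Lemma~\ref{lem:XY}(d), Lemma~\ref{lem:generic} is applicable.
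For $\mu \in \sigma_n$, the number $e(\mu)$ is an eigenvalue of $e(T_n)$, which gives the decay of $e$ on $\sigma$.
Take $z \notin \mathcal E$ and $\theta = 1 + ze$. By Lemma~\ref{lem:suff}, $\Sigma(z)$ is minimal and generates the spectral data of a problem from $A(\om)$.
By (F1), each matrix $\theta(T_n)$ is onto, so $\theta$ has no zeros on $\sigma$. The function $(\theta(\la) - \theta(T_n))(\la - T_n)^{-1}$ is entire.
Hence the data generated by $\Sigma(z)$ are $\theta\Lambda$.

Finally, applying the factor $\theta$ only for $n \le N'$ amounts to replacing \eqref{f1} with its partial sum. By Lemma~\ref{lem:GL}(a), this preserves (M) when $N'$ is large,
and Lemma~\ref{lem:suff} applies again.
\end{proof}

\bigskip

{\large \bf 7. The characteristic matrix and the spectrum}\\

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We saw in Section~3 that $V(\vv) \in \mathcal P(\om)$ for $L \in A(\om)$. Now let $D \in \mathcal P(\om)$ be arbitrary.

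1. Take the principal parts of $(-1)^{n+1}D^{-1}$ at its poles in $\Omega_n$, $n \ge 0$. These data satisfy (R) by Lemma~\ref{lem:deg} with $D_1 = \pm I_m$ and Lemma~\ref{lem:D}.
They satisfy (A) by integration of \eqref{Dsmall}, as in the proof of Lemma~\ref{lem:AR}. So they are generated by a minimal $\om$-system $\{C_n,T_n,\hat B_n\}$.
Since $DD^{-1}$ is entire, \eqref{entire} gives
\begin{equation} \label{Dn}
 D\langle n\rangle = 0, \quad n \ge 0.
\end{equation}

We show that $X$ is invertible, by the Liouville argument used in \cite[Section~2]{Bond19}. Let a row $w$ with entries in $L_2(0,\pi)$ satisfy
$\int_0^\pi w(t)C_n c(t,T_n)\,dt = 0$ for all $n$. For $\ga(\la) = \int_0^\pi w(t)c(t,\la)\,dt$, this means that $\ga\langle n\rangle = 0$.
By \eqref{entire}, $\ga D^{-1}$ is entire. By \eqref{Dbig}, it is $O(n^{-1})$ on the circles $|\la| = (n+1/2)^2$. Hence $\ga \equiv 0$ and $w = 0$.
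So $X$ has dense range, and it is invertible by Lemma~\ref{lem:XY}(b).

2. Next, we choose new matrices $B_n$ for which $Y$ is invertible. Put
$$
 X'v = \sum_{n \le N} C_n c(x,T_n)v_n + \sum_{n > N} c(x,T_n^\tp)v_n.
$$
By \eqref{taylor}, $\|X' - X\| = O(N^{-1/2})$. Fix a large $N$ for which $X'$ is invertible. Every square matrix is similar to its transpose, so
$T_n \Theta_n = \Theta_n T_n^\tp$ with invertible matrices $\Theta_n$. Define $B_n = (C_n\Theta_n)^\tp$ for $n \le N$, and $B_n = \frac{2}{\pi}I_m$ for $n > N$.
The transpose of the operator $Y$ of the $\om$-system $\{C_n,T_n,B_n\}$ is given by
$$
 Y^\tp v = \sum_{n=0}^{\iy} B_n^\tp c(x,T_n^\tp)v_n = \sum_{n \le N} C_n c(x,T_n)\Theta_n v_n + \frac{2}{\pi}\sum_{n > N} c(x,T_n^\tp)v_n.
$$
It is the product of $X'$ and an invertible block diagonal operator. Thus $Y$ is invertible.

3. By Lemmas~\ref{lem:generic} and~\ref{lem:suff}, there is a problem $L \in A(\om)$ whose spectral data are generated by a minimal system with the same $C_n$ and $T_n$.
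Let $\tilde D \in \mathcal P(\om)$ be its characteristic matrix, and let $\tilde P$ be the corresponding function in \eqref{defP}. The product $\tilde D M = -V(S)$ is entire, so
$\tilde D\langle n\rangle = 0$ by \eqref{entire}. Subtracting \eqref{Dn}, we get
$$
 \int_0^\pi (\tilde P(t) - P(t))\,C_n c(t,T_n)\,dt = 0, \quad n \ge 0.
$$
Since $X$ is onto, $\tilde P = P$. Hence $\tilde D = D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spec}]
Necessity follows from Lemmas~\ref{lem:AR}, \ref{lem:sys} and (F2); the finitely many initial eigenvalues can be placed in diagonal $m \times m$ matrices.

Conversely, let the matrices $T_n$ be given. Put $\tilde T_n = n^2 I_m$ for $n \le N$, and $\tilde T_n = T_n$ for $n > N$.
For large $N$, the sequence $\{I_m,\tilde T_n,\al_n^0 I_m\}$ is a minimal $\om$-system. Its operator $X$ is invertible by \eqref{trunc}.
We look for $\tilde D \in \mathcal P(\om)$ such that $\tilde D\langle n\rangle = 0$ for all $n$, that is,
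$$
 \int_0^\pi P(t)c(t,\tilde T_n)\,dt = -c'(\pi,\tilde T_n) - \om\,c(\pi,\tilde T_n), \quad n \ge 0.
$$
For large $n$, the right-hand side equals $(-1)^n\bigl((n + E_n)\sin\pi E_n - \om\cos\pi E_n\bigr)$, which is $K_n$ by \eqref{defE}.
Since $X^\tp$ is onto, a solution $P \in L_2$ exists.

By \eqref{entire}, each function $\tilde D(\la)(\la - \tilde T_n)^{-1}$ is entire. So $\det\tilde D$ is divisible by all the polynomials $\det(\la - \tilde T_n)$, which are pairwise coprime.
By the count in Lemma~\ref{lem:D}, it has no further zeros. Also, $\tilde D(n^2) = 0$ for $n \le N$. Hence
$$
 D(\la) := \frac{\la - T_0}{\la}\cdot\frac{\la - T_1}{\la - 1}\cdots\frac{\la - T_N}{\la - N^2}\,\tilde D(\la)
$$
is entire, and $\det D$ has exactly the prescribed zeros. Moreover, $D - \tilde D = O(\rho^{-1}\exp(|\tau|\pi))$, so $D \in \mathcal P(\om)$ by the Paley-Wiener theorem.
It remains to apply Theorem~\ref{thm:3}.
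\end{proof}

We conclude by showing what the restrictions (i)--(iii) exclude. Let $T_n$ and $B_n$ be any matrices with the asymptotics \eqref{sys}.
Use them for $n > N$, and use the free triples for $n \le N$. For large $N$ we have $\|\cF_\pi\| < 1$ by \eqref{trunc}, so (M) holds.
By Lemma~\ref{lem:suff}, there is a problem $L \in A(\om)$ with $M_n(\la) = (\la - T_n)^{-1}B_n$ for all large $n$.
For example, take $m = 2$ and $B_n = \frac{2}{\pi}I_2$, and let $T_n - n^2$ be one of the matrices
$$
 \begin{pmatrix} 0 & n^{-1} \\ 0 & 0 \end{pmatrix}, \qquad
 \begin{pmatrix} 0 & n^{-1} \\ 0 & 2^{-n} \end{pmatrix}, \qquad
 \begin{pmatrix} 0 & 1 \\ n^{-1} & 0 \end{pmatrix}.
$$
In the first case, $\om = 0$ and the Weyl matrix has infinitely many double poles. In the second case, $\om = 0$ and the poles are simple, but the weight matrices grow like $2^n/n$.
In the third case, $\om$ is not diagonalizable and the large eigenvalues are $n^2 \pm n^{-1/2}$. Here even the usual eigenvalue asymptotics with an $l_2$-remainder fail.

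Unbounded weights are in fact typical. We regard $A(\om)$ as a closed affine subspace of $L_2 \times \CC^{m \times m} \times \CC^{m \times m}$.

\begin{cor} \label{cor:meagre}
If $\om$ has a multiple eigenvalue, then the problems satisfying (iii) form a set of the first category in $A(\om)$.
\end{cor}

\begin{proof}
Let $\mathcal U_k$ be the set of $L \in A(\om)$ such that, at some simple zero of $\det D$, the residue of $M$ has norm greater than $k$.
The matrices $V(\vv)$ and $V(S)$ depend continuously on $L$, locally uniformly in $\la$, so $\mathcal U_k$ is open. It suffices to prove that $\mathcal U_k$ is dense.

Let $L \in A(\om)$, and let $\Sigma$ be a minimal $\om$-system generating its spectral data. In a suitable orthonormal basis, $\frac{2}{\pi}\om$ is upper triangular and its first two diagonal entries are equal.
Within distance $1/n$ of it, choose an upper triangular matrix $\Xi_n = [\xi_{jl}]$ with distinct diagonal entries and with $|\xi_{12}| \ge n|\xi_{11} - \xi_{22}|$.
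The spectral projection of $\Xi_n$ for the eigenvalue $\xi_{11}$ has the entry $\xi_{12}/(\xi_{11} - \xi_{22})$, so its norm is at least $n$.

For a single large $n$, replace $T_n$ in $\Sigma$ with $n^2 + \Xi_n$. By \eqref{defE}, the matrix $E_n$ changes by $o(n^{-1})$.
By \eqref{taylor}, the resulting change of $f$ tends to zero in $C^1[0,2\pi]$ as $n \to \iy$. By Lemmas~\ref{lem:GL} and~\ref{lem:suff}, the new system generates the spectral data of a problem $L_n \in A(\om)$.
The continuity in Lemma~\ref{lem:GL}(b) and relation \eqref{defom} give $L_n \to L$. The residue of the Weyl matrix of $L_n$ at the simple eigenvalue $n^2 + \xi_{11}$ is the product of the above projection and $B_n$.
Since $B_n \to \frac{2}{\pi}I_m$, we have $L_n \in \mathcal U_k$ for large $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM08}
S. Albeverio, R. Hryniv, Ya. Mykytyuk, On spectra of non-self-adjoint Sturm-Liouville operators, Selecta Math. (N.S.) 13 (2008), 571--599.

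\bibitem{ABR}
S.A. Avdonin, M.I. Belishev, Yu.S. Rozhkov, Dynamical inverse problem for nonselfadjoint Sturm-Liouville operator, Zap. Nauchn. Sem. POMI 250 (1998), 7--21.

\bibitem{BGK}
H. Bart, I. Gohberg, M.A. Kaashoek, Minimal Factorization of Matrix and Operator Functions, Birkh\"auser, Basel, 1979.

\bibitem{BK20}
M.I. Belishev, T.Sh. Khabibullin, Characterization of data in dynamical inverse problem for the 1d wave equation with matrix potential, Zap. Nauchn. Sem. POMI 493 (2020), 48--72.

\bibitem{Bond11}
N. Bondarenko, Spectral analysis for the matrix Sturm-Liouville operator on a finite interval, Tamkang J. Math. 42 (2011), 305--327; arXiv:1008.4339.

\bibitem{Bond19}
N. Bondarenko, An inverse problem for the non-self-adjoint matrix Sturm-Liouville operator, Tamkang J. Math. 50 (2019), 71--102; arXiv:1407.3581.

\bibitem{Bond20}
N.P. Bondarenko, Local solvability and stability of the inverse problem for the non-self-adjoint Sturm-Liouville operator, Bound. Value Probl. 2020, Article 123; arXiv:2002.05045.

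\bibitem{Bond21}
N.P. Bondarenko, Inverse problem solution and spectral data characterization for the matrix Sturm-Liouville operator with singular potential, arXiv:2007.07299.

\bibitem{Bond24}
N.P. Bondarenko, Uniform stability of the inverse problem for the non-self-adjoint Sturm-Liouville operator, arXiv:2409.16175.

\bibitem{Bond25}
N.P. Bondarenko, Uniform stability for the matrix inverse Sturm-Liouville problems, arXiv:2506.15300.

\bibitem{But07}
S.A. Buterin, On inverse spectral problem for non-selfadjoint Sturm-Liouville operator on a finite interval, J. Math. Anal. Appl. 335 (2007), 739--749.

\bibitem{BSY13}
S.A. Buterin, C.-T. Shieh, V.A. Yurko, Inverse spectral problems for non-selfadjoint second-order differential operators with Dirichlet boundary conditions, Bound. Value Probl. 2013, Article 180.

\bibitem{CK09}
D. Chelkak, E. Korotyaev, Weyl-Titchmarsh functions of vector-valued Sturm-Liouville operators on the unit interval, J. Funct. Anal. 257 (2009), 1546--1588.

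\bibitem{FY01}
G. Freiling, V. Yurko, Inverse Sturm-Liouville Problems and Their Applications, Nova Science Publishers, Huntington, NY, 2001.

\bibitem{GL51}
I.M. Gelfand, B.M. Levitan, On the determination of a differential equation from its spectral function, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 309--360.

\bibitem{GK}
I.C. Gohberg, M.G. Krein, Theory and Applications of Volterra Operators in Hilbert Space, Amer. Math. Soc., Providence, RI, 1970.

\bibitem{Kai}
T. Kailath, Linear Systems, Prentice-Hall, Englewood Cliffs, NJ, 1980.

\bibitem{Mar}
V.A. Marchenko, Sturm-Liouville Operators and Applications, Birkh\"auser, Basel, 1986.

\bibitem{MT10}
Ya.V. Mykytyuk, N.S. Trush, Inverse spectral problems for Sturm-Liouville operators with matrix-valued potentials, Inverse Problems 26 (2010), 015009; arXiv:0907.5217.

\bibitem{Tka02}
V. Tkachenko, Non-selfadjoint Sturm-Liouville operators with multiple spectra, in: Oper. Theory Adv. Appl. 134, Birkh\"auser, Basel, 2002, 403--414.

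\end{thebibliography}

\end{document}
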